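# Sharp Compton-Wavelength Limit on the Confinement of Photons inside a Waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract**

A photon in a waveguide mode of cutoff frequency $m$ behaves as a particle of mass $m$, and it has been argued that its localization is limited by the equivalent Compton wavelength $1/m$. We determine when such a limit exists and find its exact exponent. Suppose the photon is to remain in a segment of length $2R$ for a time $2T$. If $T<R$, the fraction of its energy outside the segment can be made arbitrarily small. If $T>R$, the least possible fraction, over photons of all energies, is $\exp[-2mR\,\Phi(T/R)]$ up to polynomial factors. We give $\Phi$ in closed form. The coefficient $2\Phi$ starts from $1.232\ldots$ at the light-crossing time and decreases as $0.827\ldots R/T$. We also construct photons that attain the bound.

## 1 Introduction

The free photon has no position observable of the Newton–Wigner type [1, 2], and positivity of the energy forbids strict localization [3]. The energy density of a single photon can nevertheless fall off almost exponentially on an arbitrarily short scale [4, 5]; see [6] for a review.

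Inside a hollow waveguide the cutoff frequency acts as a rest mass. From this, Wang, Xiong and Keller [7] concluded that evanescent waves prevent a guided photon from being localized better than its equivalent Compton wavelength. Their argument, which narrows the cross section, is qualitative and gives no bound on the field.

Later quantitative work concerns a single instant or a single wave front. It includes the frequency content of compactly supported waves [8], the fidelity between single photons and strictly localized states [9], and the modular Hamiltonian of a massive field in a bounded region [10, 11]. At a single instant a mass sets no minimal size, as has also been shown for positive-energy Dirac states [12].

For a finite time interval, the closest results come from control theory. Sideways energy estimates [13] bound a one-dimensional wave by its values at the ends of a segment. In our notation the cost is $\exp[C(1+mR)]$, with no sharp constant. The analogous constants for the Schrödinger and heat equations were bounded from above and below in [14–17].

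In this article we find the sharp exponent for the photon, for every duration beyond the light-crossing time. To our knowledge it has not been determined before. We first construct an explicit potential in the complex frequency plane. We then use it to bound the leakage of every photon and to build a photon that attains the bound. The use of complex frequencies and the Phragmén–Lindelöf principle follows [15–17], and extremal potentials in slit planes are a classical tool [18].

We set $\hbar=c=1$. The letter $C$ denotes positive absolute constants, which may change from line to line. For a complex frequency we write $\omega=x+iy$.

## 2 General points of view on the problem of photon confinement

As recalled in Section 5, a photon in a mode of cutoff $m>0$ is described by a positive-frequency Klein–Gordon wave

$$u(t,z)=\frac1{\sqrt{2\pi}}\int\hat u(k)\,e^{i(kz-\omega t)}dk,\qquad \omega=\sqrt{k^2+m^2}. \tag{1}$$

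Its energy per unit length, its total energy, and its energy outside the segment $|z|\le R$ are

$$\Theta=|u_t|^2+|u_z|^2+m^2|u|^2,\qquad \mathcal E=2\int\omega^2|\hat u|^2dk,\qquad L(t)=\int_{|z|>R}\Theta\,dz. \tag{2}$$

We call $\max_{|t|\le T}L(t)/\mathcal E$ the *leakage*. No bound is placed on the photon's energy.

For $T<R$ the leakage can be arbitrarily small. Take a smooth normalized $g$ supported in $|z|<R-T$, and put $\hat u(k)=\hat g(k-k_0)/(\sqrt2\,\omega)$. As $k_0\to\infty$, dominated convergence gives

$$(u_t,u_z,mu)\,e^{-ik_0(z-t)}\to(-i,i,0)\,g(z-t)/\sqrt2$$

in $L^2$, uniformly for $|t|\le T$. Hence the leakage tends to zero, even if $R\ll1/m$.

For $T>R$ a fast photon leaves the segment, so only frequencies comparable with $m$ can help. The field inside can then greatly exceed the field at the ends, because waves with $|\omega|<m$ vary exponentially in $z$. Their rate is

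$$\mu(\omega)=\big|\operatorname{Im}\sqrt{\omega^2-m^2}\big|.$$

The problem is to find how much of this evanescent gain a photon can use, given that its spectrum lies in $\omega\ge m$. We write

$$\tau=T/R,\qquad X=2+mR+\tau+\frac1{\tau-1}. \tag{3}$$

## 3 The confinement exponent and its potential

Let $K$ and $E$ be the complete elliptic integrals of modulus $\kappa$. Put $\kappa'=\sqrt{1-\kappa^2}$, $\beta=2\kappa^2-1$ and $P(\xi)=(1-\xi^2)(\beta-\xi)$. The substitution $\xi=-1+2\kappa^2\sin^2\varphi$ gives

$$\int_{-1}^{\beta}\frac{d\xi}{\sqrt P}=\sqrt2K,\qquad\int_{-1}^{\beta}\frac{\xi\,d\xi}{\sqrt P}=\sqrt2\,(K-2E). \tag{4}$$

From now on $\kappa$ is the unique root of $K=2E$. This is Halphen's modulus, known from rational approximation [19]. It has $\kappa=0.9089\ldots$, $K=2.3210\ldots$ and $\beta=0.652\ldots$.

We define $\Phi(\tau)$ through a parameter $0<v<1$:

$$\tau=1+\frac1\pi\sqrt{\frac{v(1+\beta v)}{1-v^2}}\int_{-1}^{\beta}\frac{v(1-\xi^2)}{1+v\xi}\,\frac{d\xi}{\sqrt P},\qquad \Phi=\frac{2K\kappa'}{\pi}\sqrt{\frac{1-v}{1+v}}. \tag{5}$$

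The ratio of $\tau-1$ to $v^{3/2}(1-v)^{-1/2}$ lies between two positive constants. Since $v/(1+v\xi)$ increases with $v$,

$$\frac{d\log(\tau-1)}{dv}\ge\frac1{2v}+\frac v{1-v^2}\ge\frac1{1-v^2}=-\frac{d\log\Phi}{dv}.$$

Thus each $\tau>1$ corresponds to exactly one $v$. Moreover,

$$\Phi<1,\qquad(\tau-1)\Phi(\tau)\ \text{is nondecreasing},\qquad \frac1v,\ \frac1{1-v}\le X^C. \tag{6}$$

We now build the potential, first for $m=1$. Put

$$b=\frac{\beta+v}{1+\beta v},\qquad c=\frac1v,\qquad\sigma=\frac{b+c}2,$$

so that $0<b<1<c$. Let $k=\sqrt{\omega^2-1}$ and $r=\sqrt{(\omega-b)(\omega-c)}$ be cut along $[-1,1]$ and $[b,c]$ respectively, both asymptotic to $\omega$. On the intervals $I_-=(-1,b)$ and $I_+=(1,c)$ define

$$n(s)=\frac{s}{\pi|k(s)r(s)|},\qquad g_\pm(\omega)=\int_{I_\pm}\frac{n(s)\,ds}{\omega-s}.$$

The product $kr$ is cut only along $I_\pm$, where its upper boundary value is $\pm i|kr|$. Cauchy's formula therefore gives

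$$\frac{\omega}{kr}=g_+-g_-. \tag{7}$$

The same formula applied to $1/(kr)=O(\omega^{-2})$ shows that $\gamma=\pi^{-1}\int_{I_\pm}ds/|kr|$ is the same for both intervals.

The substitution $s=(\xi+v)/(1+v\xi)$ maps $(-1,\beta)$ onto $I_-$. Direct calculation gives

$$\frac{ds}{|kr|}=\sqrt{\frac{v(1+\beta v)}{1-v^2}}\,\frac{d\xi}{\sqrt P},\qquad s=\xi+\frac{v(1-\xi^2)}{1+v\xi},$$

$$\frac{s(s-\sigma)}{\sqrt P}=\frac{1-v^2}{2v(1+\beta v)}\left[2v\,\frac d{d\xi}\frac{\sqrt P}{1+v\xi}-\frac\xi{\sqrt P}\right].$$

With (4), (5) and $K=2E$, these identities yield

$$\int_{I_-}n\,ds=\tau-1,\qquad\int_{I_-}(s-\sigma)n\,ds=0,\qquad\gamma\sqrt{(1-b)(c-1)}=\Phi. \tag{8}$$

Expanding (7) at infinity then gives $\int_{I_+}n\,ds=\tau$ and $\int_{I_+}(s-\sigma)n\,ds=0$. Hence

$$Y:=-rg_+=-\tau+O(\omega^{-2}).$$

We need a primitive of $Y$. Consider $H=r\,(\omega k^2Y'+Y)$, which is holomorphic off $[1,c]$. The function $\omega/k$ solves $\omega k^2Y'+Y=0$. So $Y$ may be replaced in $H$ by $Y+\omega/k=-rg_-$, and $H$ is also holomorphic off $[-1,b]$.

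Thus $H$ is entire and $O(\omega)$, hence linear. Near zero $H=Y(0)r(\omega)+O(\omega^2)$, and $Y(0)=\gamma r(0)$. Therefore $H=\gamma(bc-\sigma\omega)$. Differentiation now shows that

$$W=\frac{k^2Y+\gamma r}{\omega}\quad\text{satisfies}\quad W'=Y.$$

The function $W$ is regular at zero, real on the real axis outside $[b,c]$, and equal to $-\tau\omega+O(1)$ at infinity.

In the upper half-plane put $Z=k+W$, so that $Z'=-rg_-$. The only possible singularities of $W'$ on the real axis are integrable, so $W$ and $Z$ are continuous up to it. By (8), $Z(1)=W(1)=i\Phi$.

For general $m$, replace $Z(\omega)$ by $mZ(\omega/m)$. Let $U=\operatorname{Im}Z$, extended to the plane by $U(\bar\omega)=U(\omega)$, and put $A=m\Phi(\tau)$.

**Lemma 1.** *The function $U$ is continuous and has the following properties.*

(a) *$U=\mu$ on $S=(-\infty,mb]\cup[mc,\infty)$, and $\operatorname{Re}Z=0$ on $[mb,mc]$.*

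(b) *$U$ is harmonic off $S$ and superharmonic off $(-\infty,-m]$.*

(c) *$0\le U-\mu+\tau|y|\le A$ everywhere, and $U(m)=A$.*

(d) *$0\le U+(\tau-1)|y|\le\min\{m,\sqrt{2m\,d(\omega)}\}$, where $d(\omega)$ is the distance from $\omega$ to $(-\infty,-m]$.*

*Proof.* Take $m=1$. The first part of (a) holds because $W$ is real on $S$.

For real $x>b$ we have $n(s)\,[(x-s)^{-1}-x^{-1}]\ge0$ on $I_-$. So (8) gives $g_-(x)\ge(\tau-1)/x>0$. Also $g_+(x)<0$ for $x<1$. The upper boundary values therefore have these signs:

- On $(-1,b)$: $U_y=\operatorname{Re}Z'=-rg_+<0$.
- On $(b,c)$: $Z'=-i|r|g_-$, so $U_y=0$ and $U_x<0$.
- On $(c,\infty)$: $U_y=-rg_-<0$.
- On $(b,1)$: $(U-\mu)_x=-|r|g_+>0$.

The second line and $Z(1)=i\Phi$ complete (a). The function $Z'$ is continuous at $b$ and $c$, and the Laplacian of the even extension is $2U_y(x+i0)\,\delta(y)$. This gives (b).

On the real axis, $U-\mu$ vanishes on $S$, rises to $\Phi$ at $x=1$, and then falls. Also $0\le U\le\min\{1,\operatorname{Re}\sqrt{2(x+1)}\}$ there. The functions in (c) and (d) are bounded and harmonic in the upper half-plane. The maximum principle, together with $\operatorname{Re}\sqrt{\omega+1}\le\sqrt{d(\omega)}$, gives both claims. ∎

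## 4 Photon confinement in the level of quantum mechanics

In this section we rescale to $R=1$, so that $T=\tau>1$ and $A=m\Phi(T)$. We first prove an inequality valid for every photon. Both of its sides are quadratic in the wave, so it can later be summed over modes.

**Proposition 2.** *Every wave (1) of finite energy satisfies*

$$\mathcal E\le X^Ce^{2A}\,\ell,\qquad \ell:=L(T)+L(-T)+\frac1{2T}\int_{-T}^TL(t)\,dt. \tag{9}$$

*Proof.* By density we may take $\hat u$ smooth and compactly supported, with $\mathcal E=1$.

*Step 1: conservation of momentum.* Put $j=-2\operatorname{Re}(\bar u_tu_z)$ and $p=\Theta-2m^2|u|^2$. Then $j_t+p_z=0$, and $|j|,|p|\le\Theta$.

Integrate this law over $z>1$ and over $z<-1$, and use $m\sum_\pm|u(t,\pm1)|^2\le L(t)$. This gives

$$\sum_\pm\int_{-T}^T\big(|u_t|^2+|u_z|^2\big)(t,\pm1)\,dt\le(1+2mT)\,\ell. \tag{10}$$

Let $d\nu=2\omega^2|\hat u|^2dk$ be the energy spectrum, and let $\zeta(z)=\max(-1,\min(z,1))$. Then

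$$\frac d{dt}\int\zeta j\,dz=\int_{-1}^1p\,dz\ge1-\int\frac{m^2}{\omega^2}\,d\nu-L(t).$$

Since $|\int\zeta j\,dz|\le1$, integration in time gives $\int m^2\omega^{-2}d\nu\ge\Delta-\ell$, where $\Delta=1-1/T\ge1/X$. If $\ell\ge\Delta/16$, then (9) already holds. Otherwise

$$\nu(\omega\le\omega_0)\ge\Delta/2,\qquad\omega_0=2m/\sqrt\Delta. \tag{11}$$

*Step 2: two entire functions.* For complex $\omega,k$ with $\omega^2=k^2+m^2$, define

$$B_t(\omega,k)=\int_{-1}^1(i\omega u_t-iku_z+m^2u)\,e^{i(\omega t-kz)}dz.$$

The Klein–Gordon equation gives

$$\partial_tB_t=\big[(i\omega u_z-iku_t)\,e^{i(\omega t-kz)}\big]_{z=-1}^{z=1}. \tag{12}$$

For real $k$, the same integral over the whole line equals $2\sqrt{2\pi}\,\omega^2\hat u(k)$ if $\omega>0$. It vanishes if $\omega<0$, because the wave has positive frequency. For either sign of $\omega$, Plancherel's theorem bounds the part $B_t^{\rm out}$ coming from $|z|>1$:

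$$\int|B_t^{\rm out}|^2\frac{dk}{4\pi\omega^2}\le L(t). \tag{13}$$

The vector

$$\mathbf B_t(\omega)=\left(\frac{B_t(\omega,k)+B_t(\omega,-k)}2,\ \frac{B_t(\omega,k)-B_t(\omega,-k)}{2k}\right)$$

is even in $k$, so it is entire in $\omega$. Put $F=\mathbf B_T$ and $G=\mathbf B_{-T}$, and choose

$$h=\frac{T-1}{2+m},\qquad\rho=\frac1{10(m+T)},\qquad\Lambda=1+\frac8h,\qquad w(\omega)=\big|x+i(|y|+\Lambda)\big|.$$

The numbers $1/h$, $1/\rho$ and $\Lambda$ are at most $X^C$. The function $\log w$ is harmonic in each half-plane and has Lipschitz constant $1/\Lambda$.

For $|z|\le1$, each of $\cos kz$, $\sin kz$ and $k^{-1}\sin kz$ has modulus at most $e^{\mu}$. The definitions, together with (10) and (12), therefore give

$$|F|\le X^Cw\,e^{\mu-Ty},\qquad|G|\le X^Cw\,e^{\mu+Ty},\qquad|F-G|\le\eta\,w\,e^{\mu+T|y|}, \tag{14}$$

where $\eta=X^C\sqrt\ell$.

*Step 3: the maximum principle.* Let $U$ be the potential of Lemma 1 for the slightly shorter time $T-h$. By (6), $m\Phi(T-h)\le A+1$. Define

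$$M=\sup_{x\in\mathbb R}\ \frac{\max(|F(x)|,|G(x)|)}{w(x)\,e^{U(x)}}.$$

This is finite by (14) and Lemma 1(d). We show that $M\le X^C\sqrt\ell$.

In the upper half-plane, $\log(|F|/w)-U+hy$ is subharmonic. It is bounded above, by (14), Lemma 1(d) and $\mu\le|y|+m$. Hence it is at most $\log M$. The same holds for $G$ in the lower half-plane, with $h|y|$ in place of $hy$.

By Lemma 1(c), $\mu\le U+(T-h)|y|$. The last bound in (14) then transfers each estimate to the other function near the axis:

$$|F|,\ |G|\le(M+3\eta)\,w\,e^{U-h|y|}\qquad\text{for }|y|\le4\rho. \tag{15}$$

First let $x\ge-m+\rho$. Average the logarithm of (15) over the circle $|\omega-x|=\rho$. Inside it, $\log|F|$ is subharmonic and $U$ is superharmonic. The mean of $|y|$ is $2\rho/\pi$, and the mean of $\log w$ is at most $\log w(x)+h\rho/8$. Thus

$$|F(x)|\le(M+3\eta)\,e^{-h\rho/2}\,w(x)\,e^{U(x)}. \tag{16}$$

Now let $x<-m+\rho$. For every $\delta>0$ there is a constant $C_\delta$ such that holomorphic functions obey

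$$|F(x)|\le\delta\sup_{|\omega-x|<4\rho}|F|+C_\delta\,\rho^{-1/2}\|F\|_{L^2(x-3\rho,\,x-2\rho)}. \tag{17}$$

Indeed, if this failed, rescaling and Montel's theorem would produce a holomorphic function that vanishes on a segment but not at the centre of the disc.

On this disc $U\le1$ by Lemma 1(d), and $w\le e\,w(x)$. So the supremum in (17) is at most $e^2(M+3\eta)w(x)$.

The segment in (17) lies in $\omega<-m-\rho$. There $k$ is real, $|k|\ge\rho$, $|dk|\ge|d\omega|$ and $B_T=-B_T^{\rm out}$. By (13), the $L^2$ term is at most $X^Cw(x)\sqrt\ell$. Choosing $\delta=1/(2e^2)$ gives

$$|F(x)|\le\big[\tfrac12(M+3\eta)+X^C\sqrt\ell\,\big]\,w(x). \tag{18}$$

The bounds (16) and (18) also hold for $G$. Since $U\ge0$ on the real axis and $e^{-h\rho/2}>1/2$, they imply

$$M\le(M+3\eta)\,e^{-h\rho/2}+X^C\sqrt\ell.$$

As $1-e^{-h\rho/2}\ge X^{-C}$, we obtain $M\le X^C\sqrt\ell$.

*Step 4: return to the physical spectrum.* For $m\le\omega\le\omega_0$, Step 3 and Lemma 1(c) give

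$$|B_T(\omega,k)|\le D:=X^Ce^A\sqrt\ell.$$

The Cauchy–Schwarz inequality also gives $|B_T|\le2\omega$. With (11) and (13),

$$\frac\Delta2\le2\ell+\frac1{2\pi}\int\min\left(4,\frac{D^2}{k^2}\right)dk=2\ell+\frac{4D}\pi.$$

Since $\ell<\Delta/16$, this forces $D\ge X^{-C}$, which is (9). ∎

The same potential supplies a photon that attains this bound.

**Proposition 3.** *There is a wave (1), with frequencies in $[m,m/v]$, whose leakage is at most $X^Ce^{-2A}$.*

*Proof.* If $m\le1$ then $A<1$, and any wave with such frequencies will do. Let $m>1$, and take $Z$, $U$ and $S$ for the time $T$ itself.

By Lemma 1(a), $-iZ$ is real on $(mb,mc)$. By reflection it extends to a holomorphic function $\Omega$ on $\mathbb C\setminus S$, with $\operatorname{Re}\Omega=U$. On this domain put

$$q(\omega)=\Big(1+\sqrt{(\omega-mb)(mc-\omega)}\Big)^{-2},\qquad a(\omega)=q(\omega)\,e^{\Omega(\omega)},$$

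where the square root has positive real part. Our photon is

$$u(t,z)=\int_m^{mc}a(\omega)\cos(kz)\,e^{-i\omega t}\,\frac{d\omega}k. \tag{19}$$

It has the form (1), with $\mathcal E=2\pi\int_m^{mc}|a|^2\,(\omega/k)\,d\omega$.

*The total energy is large.* Let $\lambda=\min(1-b,c-1)$, which is at least $X^{-C}$ by (6). In the disc $|\omega-m|<m\lambda$, the function $U$ is harmonic, and $|U|\le m(1+T)$ by Lemma 1(d). Its gradient in the disc of half that radius is therefore at most $X^C$.

Since $U(m)=A$, we have $U\ge A-1$ on an interval $[m,m+X^{-C}]\subset[m,mc]$. There $|q|\ge(1+mc)^{-2}\ge X^{-C}$. Hence

$$\mathcal E\ge X^{-C}e^{2A}. \tag{20}$$

*The energy outside is small.* Let $\tilde k$ be the root of $\omega^2-m^2$ with positive imaginary part, defined off $(-\infty,-m]\cup[m,\infty)$. For $z\ge1$ and $|t|\le T$, put

$$J(\omega)=a(\omega)\,e^{i(\tilde kz-\omega t)}/\tilde k.$$

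Lemma 1(c) gives $|J|\le e^A|q/\tilde k|$, which is $O(|\omega|^{-3})$ at infinity. By Cauchy's theorem, the integral of $J$ along either side of the real axis vanishes.

Subtract these two integrals. The jump of $J$ is zero on $(mb,m)$. On $(m,mc)$ it equals $2a\cos(kz)e^{-i\omega t}/k$. Therefore

$$2u(t,z)=-\int_S\big[J(x+i0)-J(x-i0)\big]\,dx. \tag{21}$$

On both sides of $S$ we have $|a|=|q|e^\mu$. The decay of $q$ permits one differentiation of (21) in $t$ or $z$.

The parts of (21) with $x>mc$ and $x<-m$ are Fourier integrals over real $k$, with $|a|=|q|$. By Plancherel's theorem, their energy on the whole line is at most $C\int|q|^2\,|dk|$, taken over those two ranges. Let $\xi$ be the distance from $x$ to the finite end of its range. Then $|q|^2\le(1+\xi^2)^{-2}$ and $|dk/dx|\le1+\sqrt{m/\xi}$. So this energy is at most $C\sqrt m$.

The part with $-m<x<mb$ consists of evanescent waves of modulus at most $2e^{-\mu(z-1)}/\mu$. By Minkowski's inequality, the square root of its energy in $z>1$ is at most

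$$Cm\int_{-m}^m\mu^{-3/2}dx\le C\sqrt m.$$

Since $u$ is even in $z$, we get $L(t)\le Cm$ for $|t|\le T$. Together with (20), this proves the claim. ∎

## 5 Localization of photons inside a waveguide

Consider an empty, perfectly conducting guide along the $z$ axis. Its cross section may be any bounded, simply connected Lipschitz domain.

We use the standard mode expansion [20]. The squared cutoffs $m_j^2$ are the positive Neumann eigenvalues (TE modes) and the Dirichlet eigenvalues (TM modes) of the cross section. For a normalized Neumann eigenfunction $\psi_j$, the TE field is

$$\mathbf E=-\frac{\partial_t\phi_j}{m_j}\,\hat{\mathbf z}\times\nabla\psi_j,\qquad\mathbf B=-\frac{\partial_z\phi_j}{m_j}\,\nabla\psi_j-m_j\phi_j\psi_j\,\hat{\mathbf z},$$

where $\phi_j(t,z)$ is a Klein–Gordon field of mass $m_j$. The TM fields follow from $(\mathbf E,\mathbf B)\to(\mathbf B,-\mathbf E)$ with Dirichlet eigenfunctions.

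The mode profiles are orthogonal over the cross section. The normal-ordered energy per unit length is therefore

$$\frac12\sum_j:\!(\partial_t\phi_j)^2+(\partial_z\phi_j)^2+m_j^2\phi_j^2\!:\,. \tag{22}$$

For one photon in mode $j$, its expectation is the density $\Theta$ of (2), with $u=\langle0|\phi_j|1\rangle$.

More generally, take any nonvacuum state of finite energy whose density operator commutes with the photon number. Terms of (22) with two creation or two annihilation operators then have zero expectation. Diagonalizing the one-photon density matrix within each mode writes the expectation of (22) as a positive combination of densities (2).

Both $X$ and $A$ increase with the mass. So (9) can be summed over all modes with cutoff at most $m$, and $\ell\le3\max_{|t|\le T}L(t)$. Combining this with Proposition 3 and Section 2, and restoring $R$, we reach the main result.

**Theorem 4.** *Let $m$ be a cutoff frequency of the guide. Let $\varepsilon(R,T)$ be the infimum of the leakage over all one-photon states, pure or mixed and of any finite energy, in the modes with cutoff at most $m$. Then $\varepsilon(R,T)=0$ for $T<R$. For $T>R$,*

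$$X^{-C}e^{-2mR\,\Phi(T/R)}\ \le\ \varepsilon(R,T)\ \le\ X^{C}e^{-2mR\,\Phi(T/R)}, \tag{23}$$

*where $X$ is given by (3), $\Phi$ is given by (5), and $C$ is an absolute constant. The lower bound also holds for every nonvacuum finite-energy state in those modes that commutes with the photon number.*

Some restriction on the modes is necessary, since the upper bound tends to zero as $m\to\infty$. Write $\lambda_C=1/m$ for the equivalent Compton wavelength. The theorem has three consequences.

1) *Sub-Compton confinement is impossible beyond the light-crossing time.* If $R\le\lambda_C$ and $T/R=\tau>1$, the leakage exceeds a positive constant depending only on $\tau$. No choice of photon energy or cross section removes it.

2) *The optimal decay length is an explicit multiple of $\lambda_C$.* For fixed $\tau>1$,

$$\lim_{R\to\infty}\frac{\lambda_C}R\log\frac1{\varepsilon(R,\tau R)}=2\Phi(\tau)=\frac{4K\kappa'}\pi\sqrt{\frac{1-v}{1+v}}.$$

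As $\tau$ decreases to $1$, we have $v\to0$, and this tends to the finite value $4K\kappa'/\pi=1.232\ldots$. For every $\tau<1$, by contrast, the infimum of the leakage is zero.

3) *Long confinement is nonrelativistic.* As $v\to1$, Eqs. (4) and (5) give $\tau\sim\sqrt2\,\kappa K/(\pi\sqrt{1-v})$. The spectrum $[m,m/v]$ of the photon (19) then shrinks toward the cutoff. When $T/R\to\infty$ and $mR^2/T\gg\log X$,

$$\log\frac1\varepsilon\sim\frac{4\kappa\kappa'K^2}{\pi^2}\,\frac{mR^2}T=0.827\ldots\,\frac{R^2}{\lambda_CT}.$$

## 6 Conclusions

Along the axis of a waveguide, the Compton-wavelength limit proposed in [7] fails for durations shorter than the light-crossing time and holds for all longer ones. In the second case the least leakage is $\exp[-2mR\,\Phi(T/R)]$ up to polynomial factors, for any hollow cross section and with no bound on the photon's energy. The photon (19) attains this exponent. Evanescent waves are indeed responsible, since $\Phi$ is determined by their decay rate $\mu$ through Lemma 1. We have not determined the polynomial prefactor or treated the borderline duration $T=R$.
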